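\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KK}{\mathsf{KK}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Rt}{R_{\mathrm{top}}}
\newcommand{\EE}{\underline{E}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\spc}{Spc}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
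\DeclareMathOperator{\map}{map}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem*{conv*}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Tensor triangular geometry for non-compact groups]{Tensor triangular geometry and $KK$-theory\\ for non-compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K^G\subset\KK^G$ be the thick subcategory generated by the tensor unit. For finite $G$, Dell'Ambrogio showed that the Zariski spectrum of $\KK^G(\C,\C)$ is a retract of the Balmer spectrum of $\K^G$, and conjectured that the two spaces agree. We study this statement for a-T-menable locally compact groups whose group of components has a cocompact classifying space for proper actions. (Without a-T-menability, our results apply to the localization of $\KK^G$ at the compact subgroups.) We prove it for the almost connected groups and for those with no non-trivial compact connected normal subgroup, which include the totally disconnected ones. Among Lie groups we determine exactly when it holds, and we compute all fibres of the spectrum in positive characteristic. It fails for a nilpotent Lie group of dimension two.
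\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a second countable locally compact group $G$, the Kasparov category $\KK^G$ is tensor triangulated \cite{MN}. Its unit $\unit=\C$ generates a thick subcategory $\K^G$, which comes with Balmer's comparison map \cite{Bal10}
\[
\rho:\spc(\K^G)\longrightarrow\spec\big(\KK^G(\C,\C)\big).
\]
When $G$ is finite, Dell'Ambrogio constructed a continuous section of $\rho$ and conjectured that $\rho$ is a homeomorphism \cite[Thm.~1.4, Conj.~1.3]{Del}. After the partial results \cite{DMe} \cite{DMa}, the conjecture now follows from two theorems: the computation of the spectrum of $KU_G$-modules in \cite{BCHNP}, and the identification of these modules with the equivariant bootstrap category in \cite{BD}. Compact Lie groups with regular representation ring are covered by \cite{DS}. The classification problem for infinite groups is raised in Balmer's survey \cite[\S6]{Bal20a}. Here we take it up for non-compact groups, where the graded ring $\KK^G_*(\C,\C)$ is often far from noetherian.

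We work in the quotient $\KK^G_\tp$ of $\KK^G$ by the objects that vanish on all compact subgroups. Let $\K^G_\tp$ be the thick subcategory generated by its unit, and let $\Rt(G)$ be the endomorphism ring of the unit. \emph{If $G$ is a-T-menable, for instance amenable, then $\K^G_\tp=\K^G$ and $\Rt(G)=\KK^G(\C,\C)$}, by the theorem of Higson and Kasparov \cite{HK} \cite[\S8]{MN}. If $G$ just has a $\gamma$-element, then $\K^G_\tp$ is the direct factor of $\K^G$ cut out by $\gamma$, so its spectrum is an open and closed part of $\spc(\K^G)$.

\begin{defi}\label{defi:ft}
The group $G$ is \emph{of finite type} if it acts on a simplicial complex $X$ with finitely many orbits of simplices and with open, almost connected stabilizers, in such a way that $X^H$ is contractible for every compact $H\leq G$.
\end{defi}

In other words, $G/G^0$ has a cocompact simplicial classifying space for proper actions. Almost connected groups, hyperbolic groups and semisimple $p$-adic groups are of finite type. Call $g\in G$ \emph{elliptic} if it lies in a compact subgroup. Let $\XX(G)$ be the ring of conjugation invariant functions on the elliptic elements that restrict to a virtual character on each compact subgroup. We prove in \S\ref{sec:integral}:

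\begin{thm}\label{thm:A}
Let $G$ be of finite type, and assume one of the following.
\begin{itemize}
\item[(a)] $G$ is almost connected, e.g.\ compact.
\item[(b)] $G$ has no non-trivial compact connected normal subgroup, e.g.\ $G$ is totally disconnected.
\item[(c)] No non-trivial compact connected subgroup acts trivially in all continuous finite dimensional representations of $G$.
\end{itemize}
Then $\rho:\spc(\K^G_\tp)\to\spec(\Rt(G))$ is a homeomorphism, and so is the natural map $\spec(\XX(G))\to\spec(\Rt(G))$.
\end{thm}

By \cite{Bal05}, the thick subcategories of $\K^G_\tp$ then correspond to the Thomason subsets of $\spec(\XX(G))$. This settles the classification for $\K^G$ itself when $G$ is $\mathrm{SL}_2(\Q_p)$, or any closed cocompact group of automorphisms of a locally finite tree.

Some hypothesis on the compact connected subgroups is needed, and for Lie groups we can say precisely which. Extending Segal's terminology \cite{Seg}, we call $S\leq G$ a \emph{Cartan subgroup} if $S$ is compact abelian, $S/S^0$ is cyclic, and $S^0$ is a maximal compact torus of the centralizer $Z_G(S)$. The normalizer $N=N_G(S)$ acts on the character group $\widehat S$, in which we single out three subgroups
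\[
\Lambda^e_S\;\subset\;\Lambda^f_S\;\subset\;\Lambda^u_S .
\]
A character $\chi$ lies in $\Lambda^e_S$ if a positive multiple of $c_1(\chi)\in H^2(BS;\Z)$ \emph{extends} to $BN'$ for some open subgroup $S\leq N'\leq N$ of finite index. It lies in $\Lambda^f_S$ if its $N$-orbit is \emph{finite}. The \emph{virtually unipotent} part $\Lambda^u_S$ is the union of the chain $1=\Lambda_0\subset\Lambda_1\subset\cdots$, where $\Lambda_{i+1}/\Lambda_i$ consists of the elements of $\widehat S/\Lambda_i$ with finite orbit.

\begin{thm}\label{thm:B}
For a Lie group $G$ of finite type, the following are equivalent.
\begin{itemize}
\item[(i)] $\rho:\spc(\K^G_\tp)\to\spec(\Rt(G))$ is a homeomorphism.
\item[(ii)] The fibres of $\rho$ are finite.
\item[(iii)] $\Lambda^e_S=\Lambda^u_S$ for every Cartan subgroup $S$.
\end{itemize}
\end{thm}

Whether or not these conditions hold, we can describe the spectrum over every prime number. Put $m_S:=|S/S^0|$ and let $\omega$ generate the torsion subgroup of $\widehat S$, which has order $m_S$. For a subgroup $\Lambda\subset\widehat S$ containing $\omega$, let $\Z[\Lambda]^*$ be the quotient of the group ring by the cyclotomic polynomial $\Phi_{m_S}(\omega)$, and let $\F_p[\Lambda]^*$ be its reduction modulo $p$.

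\begin{thm}\label{thm:C}
Let $G$ be a Lie group of finite type and $p$ a prime. The fibre of $\spc(\K^G_\tp)\to\spec(\Z)$ over $p$ is homeomorphic to
\[
\coprod_{(S),\; p\nmid m_S}\spec\big(\F_p[\Lambda^u_S]^*\big)/\!\!/N_G(S).
\]
Here $(S)$ runs through conjugacy classes of Cartan subgroups, and $/\!\!/$ denotes the quotient space in which points with the same orbit closure are identified.
\end{thm}

Both theorems are proved in \S\ref{sec:Lie}. As an illustration, let $G=\T^n\rtimes_M\Z$ with $M\in\mathrm{GL}_n(\Z)$. Then $\rho$ is a homeomorphism for $\K^G$ if and only if $M$ has no Jordan block of size at least two whose eigenvalue is a root of unity. In \S\ref{sec:examples} we also exhibit a nilpotent Lie group with $\Lambda^e_S\neq\Lambda^f_S$, and a countable nilpotent group for which $\rho$ is not injective. Thus the finite type hypothesis cannot be dropped from Theorem~\ref{thm:A}, even for discrete groups.

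\begin{remark}
Three questions are not answered here. We have no necessary and sufficient condition for groups that are not Lie. When condition (iii) fails, we do not determine the fibre in characteristic zero. When $\gamma\neq1$, we say nothing about the complement of $\spc(\K^G_\tp)$ in $\spc(\K^G)$.
\end{remark}

Our method combines Quillen's descent argument \cite{Qui} with Segal's analysis of representation rings \cite{Seg}. The additional points in Theorem~\ref{thm:C} are separated by self-maps of torsion objects that do not come from the unit. This idea, and the use of $p$-th powers to construct such maps, go back to Hopkins and Smith \cite{HS}; see also Sanders' higher comparison maps \cite{San}.

\begin{conv*}
Groups are second countable, locally compact and Hausdorff. A Lie group may have infinitely many components. The circle group is $\T$, and $R(H)$ is the complex representation ring of a compact group $H$. We often omit restriction functors from the notation.
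\end{conv*}

\section{Triangular preliminaries}

\subsection{The comparison map}
Let $\K$ be an essentially small tensor triangulated category generated by $\unit$ as a thick subcategory, and let $R=\End(\unit)$. Then $\K$ is rigid. The map $\rho(\PP)=\{r\in R\mid\cone(r)\notin\PP\}$ is continuous and natural in $\K$. We use the following known results.
\begin{itemize}
\item[(T1)] If the graded ring $\End_*(\unit)$ is noetherian, $\rho$ is surjective \cite[\S7]{Bal10}.
\item[(T2)] If $\End_*(\unit)=R[\beta^{\pm1}]$ with $|\beta|=2$ and $R$ regular noetherian, $\rho$ is a homeomorphism \cite[Thm.~1.1]{DS}.
\item[(T3)] If every morphism killed by a tensor triangulated functor $\K\to\mathcal L$ is $\otimes$-nilpotent, then $\spc(\mathcal L)\to\spc(\K)$ is surjective \cite[Thm.~1.3]{Bal18}.
\item[(T4)] The spectrum turns filtered colimits into limits \cite[\S8]{Gal} and is unchanged by idempotent completion \cite{Bal05}.
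\end{itemize}

\begin{remark}\label{rem:supp}
Suppose that $\rho$ is a homeomorphism. An element $r\in R$ vanishes on $\supp(A)$ if and only if $A$ lies in the thick subcategory generated by $\cone(r)$, that is, if and only if $r$ acts nilpotently on $A$. Hence $\pp\notin\supp(A)$ if and only if $\End(A)_\pp=0$. As $\unit$ generates, $\supp(A)$ is the support of the $R$-module $\Hom_*(\unit,A)$.
\end{remark}

\begin{lemma}\label{lemma:crit}
Let $q:Y\to\spc(\K)$ be continuous and surjective. If $\rho q$ is a surjective quotient map and $q$ is constant on the fibres of $\rho q$, then $\rho$ is a homeomorphism.
\end{lemma}

\begin{proof}
The map $q$ descends to a continuous surjection $\spec(R)\to\spc(\K)$ which is a section of $\rho$.
\end{proof}

\subsection{Localization at the compact subgroups}
We recall some facts from \cite{MN}. The category $\KK^G_\tp$ is equivalent to the localizing subcategory of $\KK^G$ generated by the algebras induced from compact subgroups. Its morphisms are Kasparov's groups $\mathrm{RKK}^G(\EE G;A,B)$, where $\EE G$ is the universal proper $G$-space. In particular $\Rt(G)$ is the representable equivariant $K$-theory of $\EE G$. Its elements are given by equivariant families of Fredholm operators \cite{EM}, and every $G$-vector bundle on $\EE G$ has a class in it.

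For an open subgroup $U\leq G$, the functor $\Ind_U^G$ is left adjoint to restriction. By the double coset formula, this adjunction passes to the localized categories. If $U$ is almost connected with maximal compact subgroup $K$, then $\EE U=U/K$ by \cite{Abe}. Therefore restriction $\KK^U_\tp\to\KK^K$ is fully faithful, and
\begin{equation}\label{eq:ac}
\K^U_\tp\simeq\K^K,\qquad\Rt(U)=R(K).
\end{equation}

The Dwyer--Kan localization of separable $G$-$\mathrm C^*$-algebras at the $\KK^G$-equivalences is a symmetric monoidal stable $\infty$-category with homotopy category $\KK^G$. See \cite{BEL} for countable groups and \cite[\S\S3, 6]{Dat} in general. Inverting all maps that are $\KK^H$-equivalences for every compact $H$ gives such an enhancement of $\KK^G_\tp$. We write $\map_G(A,B)$ for its mapping spectra.

For open $U$, a $U$-algebra is the same as a $G$-equivariant family of algebras indexed by $G/U$. Pulling back families is strictly functorial and preserves the above equivalences. So $G/U\mapsto\map_U(A,B)$ is a contravariant functor on discrete orbits, compatible with restriction to closed subgroups of $G$. It takes values in ring spectra when $A=B$.

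\subsection{Descent}\label{subsec:descent}
Let $X$ be a simplicial complex on which $G$ acts with open stabilizers. After subdividing, we assume that the stabilizer $U_\sigma$ of a simplex $\sigma$ fixes it pointwise. Put
\[
\map_G(X;A,B):=\operatorname{holim}_{\sigma}\map_{U_\sigma}(A,B).
\]
The limit is over the category whose objects are the orbits of simplices and whose morphisms are the orbits of face relations. This is the value at $X$ of the $G$-cohomology theory defined by our functor on orbits. In particular it is $G$-homotopy invariant.

From now on, whenever $G$ is of finite type we fix $X$ as in Definition~\ref{defi:ft}. We let $\sigma$ run through representatives of the orbits of simplices, and we choose maximal compact subgroups $K_\sigma\leq U_\sigma$. Every compact subgroup of $G$ is conjugate into some $K_\sigma$.

\begin{prop}\label{prop:descent}
If $G$ is of finite type, $\map_G(A,B)\to\map_G(X;A,B)$ is an equivalence for all $A$ and $B$.
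\end{prop}

\begin{proof}
Both sides are exact in $A$ and send countable coproducts to products. So we may assume $A=\Ind_U^GA'$, where $U$ is one of the $U_\sigma$. Restriction and the unit of the adjunction give a map $\map_G(X;A,B)\to\map_U(X;A',B)$. It is an equivalence on orbits by the double coset formula, hence on $X$ by induction over skeleta. It remains to see that $\map_U(A',B)\to\map_U(X;A',B)$ is an equivalence. Write $U=G^0K$ with $K$ compact. Since $G^0$ acts trivially on $X$, the set $X^V=X^{V\cap K}$ is contractible for every open $V\leq U$. Thus $X$ is $U$-equivariantly contractible.
\end{proof}

Let $A\in\K^G_\tp$ and let $R'$ be a flat commutative algebra over $R=\Rt(G)$. By \eqref{eq:ac}, restriction gives a ring homomorphism
\[
\varepsilon:\End(A)\otimes_RR'\longrightarrow\lim_\sigma\big(\KK^{K_\sigma}(A,A)\otimes_RR'\big),
\]
where the transition maps are induced by conjugations and inclusions. An element of the target is \emph{scalar} if its components have the form $r_\sigma\cdot\id_A$ with $r_\sigma\in R(K_\sigma)\otimes_RR'$. It \emph{lifts} if it is in the image of $\varepsilon$. Note that every function in $\XX(G)$ defines a scalar element.

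\begin{lemma}\label{lemma:lift}
Let $G$ be of finite type and $d=\dim X$. Then $(\ker\varepsilon)^{d+1}=0$. For a scalar element $a$, the following hold.
\begin{itemize}
\item[(a)] If $a$ is idempotent, it lifts.
\item[(b)] If $R'=R\otimes\Q$, $a$ is invertible and $a^j$ lifts for some $j\geq1$, then $a$ lifts.
\item[(c)] If there is an integer $n\geq1$ such that $na^i$ lifts for all $i\geq1$, then some positive power of $a$ lifts. This applies in particular if $n\cdot\id_A=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:descent} gives a multiplicative $R$-linear spectral sequence
\[
E_2^{s,t}={\lim_\sigma}^s\,\KK^{K_\sigma}_t(A,A)\;\Longrightarrow\;\End_{t-s}(A).
\]
The nerve of the index category is finite of dimension $d$. So $E_2^{s,t}=0$ for $s>d$, and the derived limits commute with $-\otimes_RR'$. After tensoring with $R'$ the edge map is $\varepsilon$, and the first claim follows.

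A scalar element is central in $E_2$. If it survives to $E_r$, we therefore have $d_r(a^j)=ja^{j-1}d_r(a)$. In case (a) this gives $(1-2a)d_r(a)=0$, and $1-2a$ is a unit. In case (b) it gives $ja^{j-1}d_r(a)=0$, and $ja^{j-1}$ is a unit of $E_r$. So $d_r(a)=0$ in both cases. In case (c), if a power $b$ of $a$ survives to $E_r$, then $nd_r(b)=0$, so $b^n$ survives to $E_{r+1}$. Only finitely many pages have non-zero differentials.
\end{proof}

\begin{cor}\label{cor:cover}
If $G$ is of finite type, $\coprod_\sigma\spc(\K^{K_\sigma})\to\spc(\K^G_\tp)$ is surjective.
\end{cor}

\begin{proof}
Let $f$ vanish on every $K_\sigma$. Then $f^{\otimes(d+1)}$ is a composite of $d+1$ morphisms with the same property. It is zero by Lemma~\ref{lemma:lift}, applied to the sum of the objects involved. Now use (T3).
\end{proof}

\section{Compact groups}

\subsection{Primes and conjugacy classes}\label{subsec:points}
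Let $H$ be a compact Lie group. By \cite[\S3]{Seg}, the ring $R(H)$ is finitely generated, and $R(D)$ is a finite $R(H)$-module for every closed $D\leq H$. Let $\mathrm{Fl}$ be the manifold of complete flags in a faithful representation of $H$. Its stabilizers are abelian and fall into finitely many conjugacy classes $D_1,\dots,D_l$. Every element of $H$ fixes a flag, so
\begin{equation}\label{eq:abelian}
R(H)\longrightarrow R(D_1)\times\dots\times R(D_l)\quad\text{is injective and finite.}
\end{equation}

For each characteristic $p\geq0$, fix a countable algebraically closed field $k=k_p$ of infinite transcendence degree. As in Brauer's theory of modular characters, fix an embedding of abstract groups $k^\times\subset\T$. An elliptic element $g$ of a Lie group is \emph{$k$-regular} if every character of $\overline{\langle g\rangle}$ sends $g$ into $k^\times$. A $k$-regular $g\in H$ defines a homomorphism $\ev_g:R(H)\to k$, which sends a representation to the sum, computed in $k$, of the eigenvalues of $g$.

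\begin{lemma}\label{lemma:brauer}
The map $g\mapsto\ev_g$ is a bijection from the conjugacy classes of $k$-regular elements of $H$ to the ring homomorphisms $R(H)\to k$. Every prime of $R(H)$ of residue characteristic $p$ is the kernel of some $\ev_g$.
\end{lemma}

\begin{proof}
By \eqref{eq:abelian}, a homomorphism $R(H)\to k$ extends to some $R(D_i)=\Z[\widehat D_i]$. There it is given by a homomorphism $\widehat D_i\to k^\times\subset\T$, that is, by a $k$-regular element of $D_i$. If $\ev_g=\ev_h$, evaluation on exterior powers shows that $g$ and $h$ have the same eigenvalues, with multiplicities, in every representation. Hence they are conjugate. Finally, every finitely generated field of characteristic $p$ embeds in $k$.
\end{proof}

\subsection{The spectrum}

\begin{prop}\label{prop:compact}
For every compact group $H$, the map $\rho:\spc(\K^H)\to\spec(R(H))$ is a homeomorphism.
\end{prop}

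\begin{proof}
We have $\End_*(\unit)=R(H)[\beta^{\pm1}]$. So $\rho$ is surjective for Lie groups by (T1), and it is a homeomorphism for tori by (T2).

\emph{Abelian Lie groups.} Such a group is obtained from a torus by repeatedly passing to the kernel of a surjective character. So let $D=\ker(\chi:D'\twoheadrightarrow\T)$, and assume the result for $D'$. By the Thom isomorphism, $\Ind_D^{D'}\unit=C(D'/D)$ is the fibre of an endomorphism of $\unit$. Hence $\Ind_D^{D'}$ maps $\K^D$ to $\K^{D'}$. Lift $\R\to\R/\Z=\T$ to a homomorphism $\R\to D'$, and let $a\in D$ be the image of $1$. Then $\Res\Ind_D^{D'}A$ is the mapping torus of the $D$-equivariant automorphism $\alpha_A$ of $A$ given by $a^{-1}$. It is therefore the fibre of $1-\alpha_A$.

The transformation $1-\alpha$ is natural on $\KK^D$, commutes with suspension and vanishes on $\unit$. So it is nilpotent on each $A\in\K^D$, and $\supp(A)=\supp(\Res\Ind_D^{D'}A)$. All supports are thus pulled back from $\spc(\K^{D'})=\spec(R(D'))$, and a fortiori from $\spec(R(D))$. This makes the surjection $\rho$ a topological embedding.

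\emph{Lie groups.} The unit is a retract of $C(\mathrm{Fl})$ in $\KK^H$, because the Dolbeault operator has equivariant index $1$. A finite $H$-CW structure on $\mathrm{Fl}$ shows that $C(\mathrm{Fl})$ lies in the thick subcategory generated by the $C(H/D_i)$. If $f$ vanishes on each $D_i$, then $f\otimes C(H/D_i)=\Ind\Res f=0$, and so $f$ is $\otimes$-nilpotent. By (T3) and the abelian case, we get a surjection $q:\coprod_i\spec(R(D_i))\to\spc(\K^H)$. The map $\rho q$ is closed and surjective by \eqref{eq:abelian}.

Two points in a fibre of $\rho q$ are the kernels of homomorphisms $\ev_g$ and $\ev_h$ that agree on $R(H)$. They come from $\overline{\langle g\rangle}$ and $\overline{\langle h\rangle}$, and $g$ is conjugate to $h$ by Lemma~\ref{lemma:brauer}. Conjugation identifies the two restriction functors, so the points have the same image under $q$. Lemma~\ref{lemma:crit} applies.

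\emph{General case.} Write $H=\lim H_i$ with Lie quotients $H_i$. Then $R(H)=\operatorname{colim}R(H_i)$. Hence the inflation functor $\operatorname{colim}\K^{H_i}\to\K^H$ is fully faithful, and its image is dense up to retracts. Conclude by (T4).
\end{proof}

We henceforth identify $\spc(\K^H)$ with $\spec(R(H))$.

\section{Integral descent}\label{sec:integral}

\begin{thm}\label{thm:integral}
Let $G$ be of finite type, and suppose that each $R(K_\sigma)$ is integral over $R=\Rt(G)$. Then $\rho:\spc(\K^G_\tp)\to\spec(R)$ and $\spec(\XX(G))\to\spec(R)$ are homeomorphisms.
\end{thm}

\begin{proof}
Put $Y=\coprod_\sigma\spec(R(K_\sigma))$. The homomorphism $R\to\prod_\sigma R(K_\sigma)$ is integral and has nilpotent kernel by Lemma~\ref{lemma:lift}. So $\pi:Y\to\spec(R)$ is closed and surjective.

Let $Z=\coprod Z_\sigma\subset Y$ be closed with quasi-compact complement, and assume that the $Z_\sigma$ are compatible under pullback along the transition maps. We claim that $Z$ is a union of fibres of $\pi$. Fix $\pp\in\spec(R)$ and let $R'$ be the henselization of $R_\pp$. The ring $R(K_\sigma)\otimes_R\kappa(\pp)$ is integral over the residue field $\kappa(\pp)$, so its spectrum is Hausdorff. Hence $Z_\sigma$ meets this spectrum in an open and closed subset, which corresponds to an idempotent.

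The ring $R(K_\sigma)\otimes_RR'$ is a filtered union of finite $R'$-algebras, each a product of local rings. So our idempotent lifts uniquely to an idempotent $e_\sigma$ of this ring. By uniqueness the $e_\sigma$ are compatible. By Lemma~\ref{lemma:lift}(a), the family $(e_\sigma)$ lies in the image of the local ring $R'$. It is therefore $0$ or $1$, which proves the claim.

Apply the claim to the preimage in $Y$ of $\supp(A)$, for $A\in\K^G_\tp$. It shows that the surjection $Y\to\spc(\K^G_\tp)$ of Corollary~\ref{cor:cover} is constant on the fibres of $\pi$. So $\rho$ is a homeomorphism by Lemma~\ref{lemma:crit}. Next, $\XX(G)\subset\prod_\sigma R(K_\sigma)$ is an integral extension, so $Y\to\spec(\XX(G))$ is surjective. The claim, applied to the zero sets of the elements of $\XX(G)$, shows that this map too is constant on the fibres of $\pi$. We conclude in the same way.
\end{proof}

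\begin{proof}[Proof of Theorem~\ref{thm:A}]
We verify the hypothesis of Theorem~\ref{thm:integral}. In case (a), take $X$ to be a point and use \eqref{eq:ac}.

Condition (b) implies (c). Indeed, let $M$ be the maximal compact normal subgroup of $G^0$. It is normal in $G$, hence totally disconnected, and $G^0/M$ is a Lie group. Consider the representation of $G$ on the complexified Lie algebra of $G^0/M$. A compact connected subgroup of its kernel has compact central image in $G^0/M$. So it lies in $M$, and is trivial.

Assume (c). First note that a homomorphism $H\to\mathrm U(n)$ of compact Lie groups with finite kernel makes $R(H)$ finite over $R(\mathrm U(n))$. By \eqref{eq:abelian} it suffices to see this for abelian $H$. In that case the characters of the image of $H$ have finite index in $\widehat H$, and the representation ring of the image is finite over $R(\mathrm U(n))$.

Now let $K\leq G$ be compact and $r\in R(K)$. Then $r$ comes from a Lie quotient $K/L$. Closed subgroups of $K/L$ satisfy the descending chain condition. So (c) and compactness provide a representation $V$ of $G$, of some dimension $n$, such that $K\cap\ker V$ has finite image in $K/L$. Replacing $L$ by $L\cap\ker V$, we obtain a homomorphism $K/L\to\mathrm U(n)$ with finite kernel. Thus $r$ is integral over the subring generated by the exterior powers of $V$ and the inverse of its determinant. These representations define $G$-vector bundles on $\EE G$, so they come from $\Rt(G)$.
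\end{proof}

\begin{remark}
The support for non-compact objects in \cite[Thm.~1.4]{Del} also extends to every $G$ of finite type for which $\rho$ is a homeomorphism. By Proposition~\ref{prop:descent}, $\map_G(\unit,-)$ preserves countable coproducts. It is therefore a tensor functor from $\langle\unit\rangle_{\mathrm{loc}}\subset\KK^G$ to modules over $\map_G(\unit,\unit)$. Choose a homological prime over each point of $\spec(\Rt(G))$ and pull back Balmer's homological support \cite{Bal20b}. The resulting support is closed on $\K^G$, is compatible with triangles and coproducts, and sends arbitrary tensor products to intersections.
\end{remark}

\section{Lie groups}\label{sec:Lie}

In this section $G$ is a Lie group of finite type.

\subsection{Cartan subgroups}
For a Cartan subgroup $S$, let $S^*$ be the set of elements whose class generates $S/S^0$. The ring $R(S)^*:=\Z[\widehat S]^*$ is the ring of restrictions of virtual characters to $S^*$. It is a Laurent polynomial ring over the $m_S$-th cyclotomic integers.

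\begin{lemma}\label{lemma:cartan}
\begin{itemize}
\item[(a)] Every elliptic $g\in G$ lies in $S^*$ for a Cartan subgroup $S$, which is unique up to conjugation by $Z_G(g)$. Hence the set of elliptic conjugacy classes is $\coprod_{(S)}S^*/N_G(S)$.
\item[(b)] Let $U\leq G$ be open and almost connected, with maximal compact subgroup $K$. Subgroups of $K$ that are conjugate in $U$ are conjugate in $K$. For closed $S\leq K$, the group $N_U(S)$ is almost connected with maximal compact subgroup $N_K(S)$, and $S$ is a Cartan subgroup of $K$ if and only if it is one of $G$.
\item[(c)] There are finitely many conjugacy classes of Cartan subgroups. For $g\in S^*$, the order of $g$ in $G/G^0$ has the same prime divisors as $m_S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The Cartan subgroups with $g\in S^*$ are exactly the groups $\overline{\langle g\rangle}\,T$, where $T$ is a maximal compact torus of $Z_G(g)$. All such tori are conjugate in $Z_G(g)$.

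(b) By \cite[Thm.~XV.3.1]{Hoc} there is a submanifold $E\subset U$ such that multiplication $E\times K\to U$ is a diffeomorphism. Moreover $E$ is stable under conjugation by $K$, and is equivariantly diffeomorphic to a linear representation. Suppose that $ec$, with $e\in E$ and $c\in K$, conjugates $s\in K$ to $s'\in K$. Then $e\cdot csc^{-1}=(s'es'^{-1})\cdot s'$. Hence $s'=csc^{-1}$, and $e$ commutes with $s'$. This proves the claim on conjugacy. It also gives $N_U(S)=E^S\cdot N_K(S)$ and $Z_U(S)=E^S\cdot Z_K(S)$, where $E^S$ is a Euclidean space. So $N_K(S)$ and $Z_K(S)$ are maximal compact in these almost connected groups, and the rest follows.

(c) By (b) we may work in the groups $K_\sigma$. A compact Lie group $H$ has finitely many classes of Cartan subgroups, and $m_S$ divides $|H/H^0|^2$; see \cite[\S1]{Seg} or \cite[\S IV.4]{BtD}. Apply the second fact to the group generated by $g$ and $K_\sigma^0$.
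\end{proof}

Let $k=k_p$. If $g\in S^*$ is $k$-regular, then $\omega(g)\in k^\times$ has order $m_S$, so $p\nmid m_S$. Conversely, if $p\nmid m_S$, the homomorphisms $R(S)^*\to k$ are exactly the $\ev_g$ with $g\in S^*$ $k$-regular.

For a $k$-regular $g\in G$, let $\PP(g)\in\spc(\K^G_\tp)$ be the image of $\ker(\ev_g)\in\spec(R(H))$, where $H$ is any compact subgroup containing $g$. It depends only on $p$ and on the conjugacy class of $g$. By Corollary~\ref{cor:cover} and Lemma~\ref{lemma:brauer}, \emph{every point of $\spc(\K^G_\tp)$ over $p$ has the form $\PP(g)$}.

By Lemma~\ref{lemma:cartan}(a), we may regard
\[
\BB(G):=\prod_{(S)}\big(R(S)^*\big)^{N_G(S)}
\]
as a ring of class functions on the elliptic elements. It contains $\XX(G)$. By Lemma~\ref{lemma:cartan}(b), restriction maps $\BB(G)$ to each $\BB(K_\sigma)$. The ring $R(S)^*$ is graded by $\widehat S/\langle\omega\rangle$, and an invariant element has only finitely many non-zero components. Therefore
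\begin{equation}\label{eq:invariants}
\big(R(S)^*\big)^{N_G(S)}=\big(\Z[\Lambda^f_S]^*\big)^{N_G(S)},
\end{equation}
and on the right $N_G(S)$ acts through a finite group.

\begin{lemma}\label{lemma:segal}
Let $H$ be a compact Lie group.
\begin{itemize}
\item[(a)] $n\BB(H)\subset R(H)$ for some $n\geq1$.
\item[(b)] Let $p$ be a prime, $Z\subset\spec(R(H)/p)$ a closed subset, and $f$ a $k$-valued function on the set $Z(k)$ of its $k$-points. Suppose that for each Cartan subgroup $S$ with $p\nmid m_S$ there is $f_S\in R(S)^*$ such that $f(\ev_g)=\ev_g(f_S)$ whenever $g\in S^*$ and $\ev_g\in Z(k)$. Then $f^{p^i}$ is given by an element of $R(H)$ for all large $i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use Segal's induction $R(S)\to R(H)$ \cite[\S2]{Seg}. At a topological generator $g$ of a Cartan subgroup, the character induced from $\phi$ has the value $\sum\phi(h^{-1}gh)$, summed over the finitely many $hS\in(H/S)^g$. Let $f\in(R(S)^*)^{N_H(S)}$. The extension of $m_Sf$ by zero to $S$ is a virtual character $\phi$. By Lemma~\ref{lemma:cartan}(a), a term of the sum can be non-zero only if $h^{-1}\overline{\langle g\rangle}h=S$. By density, the induced character is $m_S|N_H(S)/S|\,f$ in the factor of $\BB(H)$ indexed by $S$, and zero in the others.

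(b) Let $D\subset D'$ be the ring of functions on $Z(k)$ given by $R(H)$, and the ring of all functions satisfying the hypothesis. Let $D_S$ be the reduced quotient of $R(S)^*$ that defines the preimage of $Z$. Then $D'$ embeds in $\prod_{(S),\,p\nmid m_S}D_S$, which is finite over $D$. So $D'$ is finite over $D$. Every homomorphism $D'\to k$ extends to some $D_S$. It is thus evaluation at a point of $Z(k)$, and is determined by its restriction to $D$. Hence $D\subset D'$ is a finite radicial extension of finitely generated $\F_p$-algebras. For such an extension, a power of the Frobenius maps $D'$ into $D$.
\end{proof}

\subsection{A constraint on supports}

\begin{prop}\label{prop:upper}
Let $S$ be a Cartan subgroup and $A\in\K^G_\tp$. The support of $\Res_SA$ in $\spec(\Z[\widehat S])$ is the preimage of an $N_G(S)$-invariant closed subset of $\spec(\Z[\Lambda^u_S])$.
\end{prop}

\begin{proof}
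Write $N=N_G(S)$, $B=\Z[\widehat S]$ and $B_1=\Z[\Lambda^u_S]$. Then $B=\bigoplus_cB_c$ is graded by $c\in\widehat S/\Lambda^u_S$ and is free over $B_1$. Consider finitely generated modules with a semilinear $N$-action. The functor $B\otimes_{B_1}-$ is exact on such modules. It is also fully faithful. Indeed,
\[
\Hom_B(B\otimes_{B_1}M,\,B\otimes_{B_1}M')=\bigoplus_c\Hom_{B_1}(M,\,B_c\otimes_{B_1}M'),
\]
and $N$ permutes the summands. Every $c\neq1$ has an infinite orbit, so an invariant element lies in the summand $c=1$. The essential image $\mathcal A$ of the functor is therefore closed under kernels, images and cokernels of equivariant maps.

Let $\mathcal W$ be the class of equivariant $B$-modules having a finite filtration with quotients in $\mathcal A$. We claim that it is closed under kernels and cokernels; the argument is a variant of Ringel's simplification \cite{Rin}. Let $f:M\to L$ be a map in $\mathcal W$.

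Suppose first that $L\in\mathcal A$, and let $M_1\in\mathcal A$ be the first step of a filtration of $M$. Then $\ker(f|_{M_1})$ and $L/f(M_1)$ lie in $\mathcal A$. The induced map $\bar f:M/M_1\to L/f(M_1)$ has the same cokernel as $f$, and $\ker f$ is an extension of $\ker\bar f$ by $\ker(f|_{M_1})$. So this case follows by induction on the length of the filtration of $M$.

In general, let $L_1\subset L$ be the last proper step of a filtration, so that $L/L_1\in\mathcal A$. By the first case, the kernel $M'$ and the cokernel of $M\to L/L_1$ lie in $\mathcal W$. By induction on the length of the filtration of $L$, so do the kernel and cokernel of $M'\to L_1$. The latter kernel is $\ker f$, and $\operatorname{coker}f$ is an extension of the two cokernels. This proves the claim.

Conjugation gives the modules $K^S_i(A)=\KK^S_i(\unit,A)$ a semilinear $N$-action, naturally in $A$. By the claim, the objects $A$ for which they lie in $\mathcal W$ form a thick subcategory. It contains $\unit$, so it is all of $\K^G_\tp$. The support of a module in $\mathcal W$ has the required form, and we conclude by Remark~\ref{rem:supp}.
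\end{proof}

\subsection{Torsion objects}
The following lemma is a form of the hypercentrality of nilpotent group rings, due to Roseblade and Smith \cite{RS}.

\begin{lemma}\label{lemma:RS}
Let $I\subsetneq J$ be $N_G(S)$-stable ideals of $\F_p[\Lambda^u_S]$, with $I$ radical. Then $J/I$ contains a non-zero $N_G(S)$-invariant element.
\end{lemma}

\begin{proof}
Some normal subgroup $N'$ of finite index in $N=N_G(S)$ acts trivially on the quotients of the chain defining $\Lambda^u_S$. It suffices to find a non-zero $N'$-invariant element of $J/I$. For the elementary symmetric functions of its translates under $N/N'$ are $N$-invariant, and they do not all vanish because $I$ is radical.

Refine the chain so that its quotients are cyclic. We find $N'$-invariants, for arbitrary $N'$-stable ideals $I\subsetneq J$, by induction along the chain. The case of the trivial group is clear. Let $\Lambda$ be generated by $\Lambda'$ and $\chi$, where $w\chi\in\Lambda'\chi$ for all $w\in N'$, and let $I\subsetneq J\subset\F_p[\Lambda]$. Take $d$ minimal such that some element of $J\smallsetminus I$ can be written
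\[
a_0+a_1\chi+\dots+a_d\chi^d,\qquad a_i\in\F_p[\Lambda'].
\]
Let $I'$ and $J'$ be the sets of constant terms $a_0$ of such expressions for elements of $I$ and of $J$. They are stable ideals of $\F_p[\Lambda']$.

If $f\in J$ has such an expression with $a_0\in I'$, then $f\in I$: subtract an element of $I$ with the same constant term, divide by $\chi$ and use the minimality of $d$. In particular $I'\neq J'$. By induction, some $a_0\in J'\smallsetminus I'$ is invariant modulo $I'$. Choose $f\in J$ with constant term $a_0$. Then $f\notin I$, while $wf-f$ has constant term in $I'$ and so lies in $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $Y_p=\coprod_{(S),\,p\nmid m_S}\spec(\F_p[\Lambda^u_S]^*)$. Each $k$-regular $g\in S^*$ defines a point of $Y_p$, and all points arise in this way because $k^\times$ is divisible. By Proposition~\ref{prop:upper}, each $A\in\K^G_\tp$ determines an invariant closed subset $Z(A)\subset Y_p$ which contains the point defined by $g$ if and only if $\PP(g)\in\supp(A)$. The $\PP(g)$ exhaust the fibre over $p$. Supports separate the points of the spectrum and form a basis of its closed sets. So it suffices to show that every invariant closed $Z\subset Y_p$ has the form $Z(A)$.

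Consider the objects $A$ killed by a power of $p$ with $Z\subset Z(A)$, for instance $\cone(p)$. As $Y_p$ is noetherian, we may choose one with $Z(A)$ minimal. Suppose that $Z\neq Z(A)$ in the component indexed by $S$. Lemma~\ref{lemma:RS} gives an $N_G(S)$-invariant regular function on that part of $Z(A)$ which vanishes on $Z$, but not identically. Extend it by zero to the other components. By Lemma~\ref{lemma:cartan}(a), we obtain a $k$-valued class function $f$ on the $k$-regular elements $g\in G$ with $\PP(g)\in\supp(A)$.

By Lemmas~\ref{lemma:cartan}(b) and~\ref{lemma:segal}(b), there are $i\geq0$ and elements $r_\sigma\in R(K_\sigma)$ giving the function $f^{p^i}$ on $\supp(\Res_{K_\sigma}A)$. For each transition map $R(K_\tau)\to R(K_\sigma)$, the difference between $r_\sigma$ and the image of $r_\tau$ vanishes on this support. So it acts nilpotently on $\Res_{K_\sigma}A$, by Remark~\ref{rem:supp}. The prime $p$ also acts nilpotently. After raising all $r_\sigma$ to the same large $p$-power, the endomorphisms $r_\sigma\cdot\id_A$ are therefore compatible.

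By Lemma~\ref{lemma:lift}(c), a power of this family lifts to some $\theta\in\End(A)$. The object $\cone(\theta)$ is killed by a power of $p$, and $Z(\cone(\theta))$ is the zero set of $f$ in $Z(A)$. This contradicts the minimality of $Z(A)$.
\end{proof}

\subsection{The image of the central ring}
Let $\bar R\subset\BB(G)$ be the image of $\Rt(G)$. By Lemma~\ref{lemma:lift} the kernel is nilpotent, so $\spec(\bar R)=\spec(\Rt(G))$.

\begin{lemma}\label{lemma:image}
For each Cartan subgroup $S$, restriction maps $\Rt(G)$ into $\Z[\Lambda^e_S]\subset R(S)$.
\end{lemma}

\begin{proof}
Let $\chi$ occur with multiplicity $j\neq0$ in $\Res_Sa$, where $a\in\Rt(G)$. Since $\Res_Sa$ is invariant, the stabilizer $N'$ of $\chi$ in $N_G(S)$ is open of finite index. The space $E=(\EE N')^S$ is again a model for $\EE N'$. Represent $\Res_{N'}a$ by an equivariant Fredholm family over $E$. As $S$ acts trivially on $E$ and $N'$ fixes $\chi$, the $\chi$-isotypic part is an $N'$-equivariant Fredholm family. Its class restricts to $j\chi\in R(S)$. On the Borel construction it defines an element of $K^0(BN')$, whose first Chern class restricts to $jc_1(\chi)$.
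\end{proof}

\begin{prop}\label{prop:conductor}
If $\Lambda^e_S=\Lambda^f_S$ for all $S$, then $n\BB(G)\subset\bar R$ for some $n\geq1$.
\end{prop}

\begin{proof}
Fix $S$ and put $N=N_G(S)$. We show that $\bar R$ contains a non-zero integer multiple of the factor $(R(S)^*)^N$ of $\BB(G)$.

\emph{Step 1: $N$ is of finite type, with complex $X^S$.} Let $G/U$ be an orbit of simplices and $K\leq U$ a maximal compact subgroup. By Lemma~\ref{lemma:cartan}(b), the $N$-orbits in $(G/U)^S$ correspond to the $K$-conjugacy classes of subgroups $S'\leq K$ that are conjugate to $S$ in $G$. These are Cartan subgroups of $K$, so there are finitely many classes. The corresponding stabilizers are conjugate to the almost connected groups $N_U(S')$, which have maximal compact subgroups $N_K(S')$. Finally, $(X^S)^H=X^{SH}$ is contractible for compact $H\leq N$.

\emph{Step 2: comparison of $G$ with $N$.} Consider the characteristic function of the union of the conjugates of $S^*$. By Lemmas~\ref{lemma:segal}(a) and~\ref{lemma:lift}(a) it lifts to $\Rt(G)\otimes\Q$. Since $\ker\varepsilon$ is nilpotent, it lifts to an idempotent $e$. In the same way, the characteristic function of $S^*$ in $N$ lifts to an idempotent $e'\in\Rt(N)\otimes\Q$.

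We work in the Serre quotient of abelian groups by the groups of finite exponent. Non-zero integers are invertible there, so $e$ and $e'$ act on modules over $\Rt(G)$ and $\Rt(N)$ respectively. For $G$-subcomplexes $X'\subset X$, restriction followed by $e'$ gives a map
\begin{equation}\label{eq:loc}
e\,\pi_*\map_G(X';\unit,\unit)\longrightarrow e'\,\pi_*\map_N(X'^S;\unit,\unit),
\end{equation}
compatible with the long exact sequences of pairs. The contribution of an orbit $G/U$ of simplices is, up to a shift and Bott periodicity,
\[
e\,R(K)\longrightarrow\prod_{S'}e'\,R(N_K(S')),
\]
with $S'$ as in Step 1. By Lemma~\ref{lemma:segal}(a), restriction identifies both sides with $\prod_{S'}(R(S')^*)^{N_K(S')}$ in the quotient category. By induction over skeleta, \eqref{eq:loc} is an isomorphism for $X'=X$. It thus suffices to show that the cokernel of $\Rt(N)\to(R(S)^*)^N$ has finite exponent.

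\emph{Step 3: classes for $N$.} The group $\Lambda:=\Lambda^f_S=\Lambda^e_S$ is finitely generated. So there are $j\geq1$ and an open normal subgroup $S\leq N'\leq N$ of finite index, acting trivially on $\Lambda$, such that $jc_1(\chi)$ extends to $BN'$ for all $\chi\in\Lambda$. The group $N'$ is again of finite type.

Every class in $H^2(BN';\Z)$ is the Chern class of an equivariant line bundle on $\EE N'$. This follows from the exponential sequence, because for a proper action the higher cohomology with continuous real coefficients vanishes by averaging (cf.\ \cite[\S6]{AS}). Since $H^2(BS;\Z)=\widehat S$, each $\chi^j$ is the restriction of a line bundle $L_\chi$.

Let $a\in\BB(N')$ be equal to $\chi$ on $S^*$ and to $1$ on all other elliptic elements. By Lemma~\ref{lemma:segal}(a) it defines an invertible scalar element with rational coefficients. Its $j$-th power lifts to $e'L_\chi+(1-e')$. By Lemma~\ref{lemma:lift}(b), $a$ lifts to $\Rt(N')\otimes\Q$.

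Thus the image of $\Rt(N')$ in $R(S)^*$ is a subring which contains $\chi^j$ and a non-zero multiple of $\chi$, for every $\chi\in\Lambda$. As $\Lambda/\Lambda^j$ is finite, it contains $n'\Z[\Lambda]^*$ for some $n'\geq1$. Induction of Fredholm families from $N'$ to $N$ becomes, on $S$, the sum over $N/N'$. By \eqref{eq:invariants}, the image of $\Rt(N)$ contains $n'[N:N']\,(R(S)^*)^N$.
\end{proof}

The extension $\bar R\subset\BB(G)$ is not known to be integral, so the primes dividing $n$ need a separate argument. For a prime $p$, put
\[
\BB_p:=\prod_{(S),\;p\nmid m_S}\big(R(S)^*/p\big)^{N_G(S)}.
\]
This is a ring of $k$-valued class functions on the $k$-regular elements of $G$. The natural map $\BB(G)\to\BB_p$ is surjective. Indeed, $R(S)^*/p$ is an equivariant direct factor of $\F_p[\widehat S]$ when $p\nmid m_S$, and invariants of this permutation module lift to $\Z[\widehat S]$.

\begin{prop}\label{prop:modp}
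If $\Lambda^e_S=\Lambda^f_S$ for all $S$, then $\spec(\BB_p)\to\spec(\bar R/p)$ is a homeomorphism for every prime $p$.
\end{prop}

\begin{proof}
It suffices to show that $\bar R/p\to\BB_p$ has nil kernel, and that every element of $\BB_p$ has a power in the image. Choose $n=p^vn_1$, with $n_1\equiv1\pmod p$, such that $n\BB(G)\subset\bar R$ and $n\BB(K_\sigma)\subset R(K_\sigma)$ for all $\sigma$.

Let $a\in\bar R$ vanish in $\BB_p$. Then $\ev_g(a)=0$ for all $k$-regular $g$. So $a$ is nilpotent in $R(S)/p$ for every Cartan subgroup $S$. As $\BB(G)/p$ embeds in $\prod_{(S)}R(S)^*/p$, some power $a^i$ lies in $p^{v+1}\BB(G)$. Then $n_1a^i\in p\bar R$, so $a$ is nilpotent in $\bar R/p$.

Now let $\bar f\in\BB_p$, and lift it to $f\in\BB(G)$. Choose a power $t$ of $p$ such that $g^t$ has order prime to $p$ in $G/G^0$ for every elliptic $g$. Define a class function by $F(g):=f(g^t)$. Let $S$ be a Cartan subgroup with topological generator $g$, and choose a Cartan subgroup $S'$ with $g^t\in S'^*$. Then $p\nmid m_{S'}$ by Lemma~\ref{lemma:cartan}(c). The $t$-th power map is a homomorphism $S\to S'$ which is surjective on components. So it maps $S^*$ into $S'^*$ and induces $R(S')^*\to R(S)^*$. This shows that $F\in\BB(G)$. It also shows that if $h\in S$ is $k$-regular and $\ev_h$ factors through $R(S)^*$, then
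\[
\ev_h(F)=\bar f(h^t)=\bar f(h)^t .
\]
The second equality holds because $\ev_{h^t}$ is $\ev_h$ followed by a power of the Frobenius.

By Lemma~\ref{lemma:segal}(b), there are a power $t'$ of $p$ and elements $r_\sigma\in R(K_\sigma)$ that give the function $\bar f^{\,tt'}$ on the $k$-regular elements of $K_\sigma$. By the displayed formula, $F^{t'}-r_\sigma$ is nilpotent in $\BB(K_\sigma)/p$. Hence $F^{t'p^i}\equiv r_\sigma^{p^i}$ modulo $p^v\BB(K_\sigma)$ for large $i$. It follows that $a:=n_1F^{t'p^i}$ lies in $\XX(G)$. Its image in $\BB_p$ is a power of $\bar f$. All $na^l$ lie in $\bar R$, so by Lemma~\ref{lemma:lift}(c) a power of $a$ does too.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly (i) implies (ii).

(ii)$\Rightarrow$(iii). Suppose $\Lambda^e_S\neq\Lambda^u_S$. By definition $\widehat S/\Lambda^e_S$ is torsion-free, so $\Lambda^u_S/\Lambda^e_S$ is free of positive rank. Choose a prime $p\nmid m_S$ and a homomorphism $x:\Lambda^e_S\to\overline\F_p^\times$ that is injective on $\langle\omega\rangle$. It has extensions to $\Lambda^u_S$ of arbitrarily large finite order. Each of them defines a closed point of $\spec(\F_p[\Lambda^u_S]^*)$ with finite orbit, and extensions of different orders give different orbits. By Theorem~\ref{thm:C} we obtain infinitely many points of $\spc(\K^G_\tp)$. By Lemma~\ref{lemma:image} their image under $\rho$ depends only on $x$.

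(iii)$\Rightarrow$(i). We apply Lemma~\ref{lemma:crit} to $Y=\coprod_{(S)}\spec(R(S)^*)$. The map $q:Y\to\spc(\K^G_\tp)$ is surjective, since every point has the form $\PP(g)$. Write $\BB=\BB(G)$ and let $n$ be as in Proposition~\ref{prop:conductor}. The map $\rho q$ factors as
\[
Y\xrightarrow{\ \alpha\ }\spec(\BB)\xrightarrow{\ \pi\ }\spec(\bar R).
\]
The ring $R(S)^*$ is free over $\Z[\Lambda^f_S]^*$, which is integral over its invariants \eqref{eq:invariants}. So $\alpha$ is a surjective quotient map. The map $\pi$ is a homeomorphism over the complement of $V(n)$. By Proposition~\ref{prop:modp}, it maps the closed subset $\coprod_{p\mid n}\spec(\BB_p)$ homeomorphically onto $V(n)$. In particular it is surjective.

We check that $\pi$ is a quotient map. Let $Z\subset\spec(\bar R)$ have closed preimage $V(J)$, and let $\pp\notin Z$. We need an element of $\bar R\smallsetminus\pp$ that vanishes on $Z$. If $n\notin\pp$, take $nb$, where $b\in J$ is outside the prime over $\pp$. Suppose $n\in\pp$. By the previous paragraph $Z\cap V(n)$ is closed, so some $a\in\bar R\smallsetminus\pp$ vanishes on it. Then $a$ vanishes on $V(J+n^2\BB)$, so $a^i=b+n^2c$ with $b\in J$ and $c\in\BB$. The element $b=a^i-n(nc)$ lies in $\bar R\smallsetminus\pp$ and vanishes on $Z$. Hence $\rho q$ is a surjective quotient map.

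Finally, let $y,y'\in Y$ satisfy $\rho q(y)=\rho q(y')$, and let $p\geq0$ be their residue characteristic. Without changing $q(y)$ and $q(y')$, we may assume that both lie on components with $p\nmid m_S$. Then $\alpha(y)=\alpha(y')$, by Proposition~\ref{prop:conductor} if $p=0$ and by Proposition~\ref{prop:modp} otherwise. So $y$ and $y'$ belong to the same $S$. By \eqref{eq:invariants}, their contractions to $\Z[\Lambda^f_S]^*$ are conjugate under $N_G(S)$. As $\Lambda^f_S=\Lambda^u_S$, Proposition~\ref{prop:upper} shows that $q(y)$ and $q(y')$ lie in the same supports. Thus $q(y)=q(y')$.
\end{proof}

\section{Examples}\label{sec:examples}

All groups in this section are amenable, so the statements concern $\K^G\subset\KK^G$ itself.

\begin{example}\label{ex:torus}
Let $G=\T^n\rtimes_M\Z$. It is of finite type, with $X=\R$, and its only Cartan subgroup is $S=\T^n$. A character fixed by $M^j$ extends to $\T^n\rtimes j\Z$, so $\Lambda^e_S=\Lambda^f_S$. After tensoring with $\C$, this subgroup becomes the sum of the eigenspaces belonging to roots of unity, while $\Lambda^u_S$ becomes the sum of the corresponding generalized eigenspaces. Theorem~\ref{thm:B} now gives the criterion stated in the introduction.

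The smallest failure is $G=\T^2\rtimes\Z$ with the automorphism $(z,w)\mapsto(z,zw)$. This group is known for having too few equivariant vector bundles \cite[\S5]{LO}. By Proposition~\ref{prop:descent}, its ring $\KK^G(\C,\C)=R(\T^2)^\Z=\Z[z^{\pm1}]$ is regular noetherian. Nevertheless, by Theorem~\ref{thm:C} the fibre of $\rho$ over $(p,z-1)$ is $\spec(\F_p[w^{\pm1}])$.
\end{example}

\begin{example}
The map $\rho$ can fail to be injective even when the Cartan subgroup is central. Let $H=\Z\times\Z\times\R$, with product
\[
(x,y,v)(x',y',v')=(x+x',\,y+y',\,v+v'+xy').
\]
Then $\phi(x,y,v)=e^{2\pi iv}$ is a character of $H$. Let $G=(\T\times H)\rtimes\Z$, where the generator $u$ acts by $(t,h)\mapsto(t\phi(h),h)$. This is a nilpotent Lie group with $G/G^0=\Z^3$. Its only Cartan subgroup $S=\T$ is central, so $\Lambda^f_S=\Lambda^u_S=\widehat\T$. We claim that $\Lambda^e_S$ is trivial, so that $\rho$ has an infinite fibre.

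Suppose not. The group $H^2(BN';\Z)$ classifies central extensions of $N'$ by $\Z$ \cite{Wig}. So some open subgroup $N'$ of finite index has such an extension $\widetilde N$ in which the preimage $\widetilde\T$ of $\T$ has identity component $\R$. This preimage is central, because there is no non-zero continuous homomorphism $\T\to\Z$. Choose $j\geq1$ with $u^j\in N'$. Taking commutators with a lift of $u^j$ gives a continuous homomorphism $H\cap N'\to\widetilde\T$ that lifts $\phi^j$. It is non-trivial on $\R\subset H$, hence injective there. But it k\end{example}

\begin{example}
Let $\mu\subset\T$ be the discrete group of roots of unity of $2$-power order, and let $\Gamma=\mu^2\rtimes\Z$ with the automorphism $(z,w)\mapsto(z,zw)$. This countable nilpotent group maps to the group $G=\T^2\rtimes\Z$ of Example~\ref{ex:torus}. Take $p=3$. The elements $(1,1)$ and $(1,-1)$ form a central subgroup $C$ of order two, and evaluation at them defines two points of $\spc(\K^C)$. By Theorem~\ref{thm:C} these have distinct images in $\spc(\K^G)$, and hence in $\spc(\K^\Gamma)$.

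On the other hand, an element of $\KK^\Gamma(\C,\C)$ defines a class function $f$ on $\mu^2$. For $l$ a power of $2$, its restriction to the $l$-torsion subgroup is a virtual character $\sum_{a,b\in\Z/l}m(a,b)z^aw^b$. Invariance gives $m(a+b,b)=m(a,b)$, so $m(a,b)$ does not depend on $a$ when $b$ is odd. Therefore
\[
f(1,1)-f(1,-1)=2\sum_{b\text{ odd}}\sum_am(a,b)
\]
is divisible by every such $l$, and must vanish. Thus the image of $\KK^\Gamma(\C,\C)$ in $R(C)$ is $\Z$, and our two points have the same image under $\rho$.
\end{example}

\section*{Completion of Example 6.2}
The last sentence of Example 6.2 breaks off. It should read: ``But it kills the commutators of $H\cap N'$, which include non-zero elements of $\R$ because $H\cap N'$ has finite index in $H$. This is a contradiction.''

\end{document}
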